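\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\matroid}{\underline{\mathcal{M}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title{Syzygies from the Covector Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main result of Novik, Postnikov and Sturmfels
\cite{NPS}, which describes the minimal free resolutions of all oriented
matroid ideals and all matroid ideals. The required subcomplexes of the
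bounded complex are shown to be contractible directly from the covector
axioms, using only the gluing lemma and the nerve theorem. This replaces an
argument based on the shellability theory of oriented matroids. The nerve
theorem also handles non-orientable matroids.
\end{abstract}

\maketitle

\section{Resolutions from Bounded Cells}
\label{sec:cells}

Exactness of a complex built from monomials can be tested one degree at a
time, and each test is a question in topology. In this paper we answer these
questions by elementary means for the resolutions of Novik, Postnikov and
Sturmfels \cite{NPS}. We first recall the setting, and then describe the
argument for hyperplane arrangements.

Let $I$ be a monomial ideal in a polynomial ring over a field $\kk$. Let
$\Delta$ be a finite regular CW-complex whose vertices are labeled by
monomials generating $I$. Give each cell $c$ the least common multiple $m_c$
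of the labels of its vertices, with $m_\emptyset=1$. The {\it cellular
complex} $C_\bullet(\Delta,I)$ of Bayer and Sturmfels \cite{BS} has the terms
$\bigoplus_{\dim c=i}\langle m_c\rangle$, and its differential consists of
the inclusions of these ideals, weighted by incidence numbers. In the degree
of a monomial $m$ it is the augmented chain complex of
$$
\Delta_{\le m}\;=\;\{\,c\in\Delta \,:\, m_c \text{ divides } m\,\}.
$$
Hence it gives a free resolution of $I$ if every nonempty $\Delta_{\le m}$ is
acyclic over $\kk$. The resolution is minimal if no cell shares its label
with a proper nonempty face. When both conditions hold, $\Delta$ is called an
{\it $I$-complex}.

Now take an arrangement $\A$ of hyperplanes $h_i(v)=c_i$ in $\R^d$, for
$i=1,\dots,n$, where the linear forms $h_i$ span the dual space. Label a cell
of $\A$ by the product of the $x_i$ with $h_i>c_i$ and the $y_i$ with
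$h_i<c_i$ on that cell. These labels generate an ideal $O_\A$, which becomes
an ideal $M_\A$ under the substitution $y_i\mapsto x_i$.

\begin{theorem}\label{thm:arr}
{\rm \cite[Theorem 1.3]{NPS}} \
The bounded cells of $\A$ form both an $O_\A$-complex and an $M_\A$-complex.
\end{theorem}

The cells whose label divides a given monomial fill out a convex polyhedron,
and they form a contractible poset. We want to discard the unbounded cells
from this poset, one at a time, without changing its homotopy type. The
complement of an open region is covered by closed half-spaces, one for each
hyperplane. Suppose that the region contains a ray, and choose a hyperplane
not parallel to that ray. A point moving in the direction opposite to the ray
never leaves any of our half-spaces, and it eventually enters the chosen one.
So the nerve of the covering is a cone, and this is why the region can be
discarded. For a triangle, in contrast, the three outer half-planes have a
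circle as their nerve.

This argument makes sense for sign vectors, and it needs only two textbook
facts. All complexes below are finite, and contractible spaces are nonempty.

\begin{proposition}\label{prop:glue}
{\rm (Gluing Lemma, see \cite[Lemma 10.3]{Bj1})} \
If a simplicial complex $K$ is the union of subcomplexes $K'$ and $K''$, where
$K''$ and $K'\cap K''$ are contractible, then $K\simeq K'$.
\end{proposition}

Indeed, $K\simeq K/K''=K'/(K'\cap K'')\simeq K'$.

\begin{proposition}\label{prop:nerve}
{\rm (Nerve Theorem, see \cite[Theorem 10.6]{Bj1} and \cite{Bj2})} \
Let a simplicial complex $K$ be the union of finitely many subcomplexes $K_i$.
For a nonempty set $\sigma$ of indices put $K_\sigma=\bigcap_{i\in\sigma}K_i$.
Let $N$ be the nerve, whose simplices are the sets $\sigma$ with $K_\sigma$
nonempty.
\begin{enumerate}
\item[(a)] If every nonempty $K_\sigma$ is contractible, then $K\simeq N$.
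\item[(b)] If $N$ and every nonempty $K_\sigma$ are $k$-connected, where
$k\ge0$, then so is $K$.
\end{enumerate}
\end{proposition}

The main result of \cite{NPS} consists of its Theorems 2.2, 3.3 and 3.9,
together with the application of the last one to arbitrary matroids. We prove
these statements in full as Theorems \ref{thm:O}, \ref{thm:M}, \ref{thm:P} and
\ref{thm:all}. The first two contain Theorem~\ref{thm:arr}.

The difficult step is Proposition~\ref{prop:main} below. Its proof in
\cite[Proposition 2.4]{NPS} is due to Ziegler. That proof uses convexity in
the poset of regions, recursive coatom orderings, the theorem that the affine
face poset is a shellable ball, and a retraction away from part of the
boundary of that ball, all taken from \cite[\S\S 4.5, 4.7]{BLSWZ}. An
alternative through the Topological Representation Theorem is mentioned in
\cite{NPS} without details. Our proof of the proposition uses no theorem about
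oriented matroids. In particular it reproves, and does not assume, the
contractibility of the bounded complex due to Bj\"orner and Ziegler
\cite[Theorem 4.5.7]{BLSWZ}.

Some of the ingredients are known. Bandelt, Chepoi and Knauer
\cite[Proposition 15]{BCK} used induction with the Gluing Lemma to show that
complexes of oriented matroids are contractible, and the first assertion of
Lemma~\ref{lem:cut} follows that idea. Anderson \cite{An} treated similar sets
of covectors by deleting elements. Discarding an element of a poset when the
part below it is contractible is a standard case of Quillen's fiber lemma
\cite{Qu}. What we have not found elsewhere is the treatment of unbounded
cells, namely the second assertion of Lemma~\ref{lem:cut} and the proof of
Lemma~\ref{lem:ray}. Earlier work on the non-orientable case is discussed in
Section~\ref{sec:matroid}.

\section{Ideals of Oriented Matroids}
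\label{sec:oriented}

Let $E=\{1,\dots,n,g\}$. For sign vectors $X,Y\in\{+,-,0\}^E$, write $Y\le X$
if $Y_i\in\{0,X_i\}$ for all $i$. The {\it composition} $X\circ Y$ arises from
$X$ by replacing its zero entries with the corresponding entries of $Y$. An
index $i$ {\it separates} $X$ and $Y$ if $X_i=-Y_i\neq0$. An {\it oriented
matroid} is given by a set $\LL$ of sign vectors, its {\it covectors}, which
contains $0$ and has the following properties for all $X,Y\in\LL$:
\begin{itemize}
\item {\it symmetry:} $-X\in\LL$;
\item {\it composition:} $X\circ Y\in\LL$;
\item {\it elimination:} if $i$ separates $X$ and $Y$, then some $Z\in\LL$
vanishes at $i$ and agrees with $X\circ Y$ at every index that does not
separate $X$ and $Y$.
\end{itemize}

We assume that $\LL^+=\{X\in\LL: X_g=+\}$ is nonempty, so that
$\M=(E,\LL,g)$ is an {\it affine oriented matroid}. A covector $X\in\LL^+$ is
{\it unbounded} if
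\begin{equation}\label{eq:W}
\text{there is a covector } W \text{ with } \ 0\neq W\le X \ \text{ and } \ W_g=0.
\end{equation}
The remaining elements of $\LL^+$ form the {\it bounded complex} $B_\M$. For
the arrangement $\A$, the covectors are the sign patterns of
$(h_1(v)-c_1w,\dots,h_n(v)-c_nw,w)$ with $(v,w)\in\R^d\times\R$. Then $\LL^+$
is the poset of cells, and $W$ records the direction of a ray in the cell $X$.

The {\it oriented matroid ideal} $O\subseteq\kk[\x,\y]$ is generated by the
monomials
$$
m_{xy}(X)\;=\prod_{i\neq g,\;X_i=+}x_i\;\prod_{i\neq g,\;X_i=-}y_i,
\qquad X\in\LL^+.
$$
To speak of a cellular complex one regards $B_\M$ as a regular CW-complex.
This is possible because $\LL\setminus\{0\}$ is the face poset of such a
complex \cite[Theorem 4.3.3]{BLSWZ}. The cell structure belongs to the
statement of the next theorem, and it plays no part in our proof of
contractibility.

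\begin{theorem}\label{thm:O}
{\rm \cite[Theorem 2.2]{NPS}} \
The labels $m_{xy}(X)$ of the vertices $X$ of $B_\M$ are the minimal
generators of $O$, and they make $B_\M$ an $O$-complex. Hence
$C_\bullet(B_\M,O)$ is a minimal $\N^{2n}$-graded free resolution of $O$.
\end{theorem}

Topological statements about a poset refer to its order complex. For {\it
order ideals}, that is, downward closed subsets, taking order complexes
commutes with unions and intersections. Thus Propositions \ref{prop:glue} and
\ref{prop:nerve} apply to coverings by order ideals.

By a {\it polyhedron} we mean a set of the form
$$
R\;=\;\{\,Y\in\LL^+ : Y_i\in A_i \text{ for } i=1,\dots,n\,\},
\qquad\text{where } \ 0\in A_i\subseteq\{+,-,0\}.
$$
A polyhedron is an order ideal of $\LL^+$ and is closed under composition. Any
intersection of polyhedra is a polyhedron.

\begin{proposition}\label{prop:main}
If $R$ is a nonempty polyhedron, then $R\cap B_\M$ is contractible.
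\end{proposition}

We need two lemmas. Write $\LL^+_{\le X}$ and $\LL^+_{<X}$ for the sets of
elements of $\LL^+$ that are weakly and strictly below $X$.

\begin{lemma}\label{lem:cut}
Let $X$ be a maximal element of a polyhedron $R$. Then $R$ is contractible,
and $R\setminus\{X\}\simeq\LL^+_{<X}$.
\end{lemma}

\begin{proof}
We use induction on $|R|$. If $R=\LL^+_{\le X}$, then $R$ is a cone and both
assertions are clear. Otherwise choose $Y\in R$ with $Y\not\le X$. Since
$X\le X\circ Y\in R$, maximality gives $X\circ Y=X$. So $Y$ vanishes wherever
$X$ does, and therefore some index $i\ne g$ separates $X$ and $Y$. Cut $R$
into the two polyhedra
$$
R'=\{Z\in R: Z_i\in\{0,X_i\}\}
\quad\text{and}\quad
R''=\{Z\in R: Z_i\in\{0,Y_i\}\}.
$$
Elimination gives a covector $Z$ with $Z_i=0$. It lies in $R$, because $A_j$
contains all three signs if $j$ separates $X$ and $Y$, while $Z$ agrees with
$X\circ Y\in R$ at all other indices. Thus $R'$, $R''$ and $R'\cap R''$ are
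nonempty polyhedra. They are smaller than $R$, as $Y\notin R'$ and
$X\notin R''$, so they are contractible by induction. Gluing $R''$ along
$R'\cap R''$, once to $R'$ and once to $R'\setminus\{X\}$, we obtain
$$
R\simeq R' \qquad\text{and}\qquad R\setminus\{X\}\simeq R'\setminus\{X\}.
$$
Both assertions now follow from those for $R'$ and its maximal element $X$.
\end{proof}

\begin{lemma}\label{lem:ray}
If $X\in\LL^+$ is unbounded, then $\LL^+_{<X}$ is contractible.
\end{lemma}

\begin{proof}
Let $R$ be the polyhedron of all $Y\in\LL^+$ that vanish wherever $X$ does.
Then $X$ is maximal in $R$, so by Lemma~\ref{lem:cut} it suffices to show that
$R\setminus\{X\}$ is contractible. This set is the union of the polyhedra
$$
R_i=\{Y\in R: Y_i\neq X_i\},\qquad\text{for } i\neq g \text{ with } X_i\neq0.
$$
Their nonempty intersections are contractible by Lemma~\ref{lem:cut}. Hence
$R\setminus\{X\}$ is homotopy equivalent to their nerve.

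Take $W$ as in (\ref{eq:W}), and fix an index $f$ with $W_f\neq0$. For any
$Y\in R$, the covector $(-W)\circ Y$ has the entry $-X_i$ where $W_i\neq0$ and
the entry $Y_i$ elsewhere, in particular at $g$. It therefore lies in $R_f$
and in every $R_i$ that contains $Y$. So $R_f$ is nonempty and meets every
nonempty intersection of the $R_i$. This says that the nerve is a cone with
apex $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $Q$ be an order ideal of $\LL^+$ that is not contained in $B_\M$.
Everything above an unbounded covector is unbounded, so $Q$ has an unbounded
maximal element $X$. Then $Q$ is the union of the order ideal
$Q\setminus\{X\}$ and the cone $\LL^+_{\le X}$, and these meet in
$\LL^+_{<X}$. Lemma~\ref{lem:ray} and the Gluing Lemma give
$Q\simeq Q\setminus\{X\}$. Starting from $Q=R$ and repeating this step, we
find that $R\cap B_\M\simeq R$. The latter is contractible by
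Lemma~\ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
We first check the labels. If $X$ is a cell of $B_\M$ of positive dimension,
then the composition of all its proper faces is a face of $X$ lying above each
of them. It must be $X$ itself, since the boundary of a cell is a sphere and
not a cone. By induction every cell $X$ is the composition of its vertices, so
the least common multiple of their labels is $m_{xy}(X)$. In particular,
different cells have different labels.

For a monomial $m$, the set $R=\{Y\in\LL^+: m_{xy}(Y)\text{ divides }m\}$ is a
polyhedron, and it is nonempty exactly when $m\in O$. The order complex of
$R\cap B_\M$ is the barycentric subdivision of $(B_\M)_{\le m}$. By
Proposition~\ref{prop:main}, this complex is contractible for $m\in O$, and it
is empty for $m\notin O$. A contractible complex has a vertex, so the vertex
labels generate $O$. Thus $B_\M$ is an $O$-complex, and the vertex labels are
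minimal generators because the resolution is minimal.
\end{proof}

\section{Ideals of Matroids and Posets}
\label{sec:matroid}

Let $\matroid$ be a matroid of positive rank on $\{1,\dots,n\}$. Its {\it
matroid ideal} in $\kk[\x]$ is generated by the monomials
$\prod_{i\notin F}x_i$, where $F$ runs over the proper flats. For orientable
matroids the resolution comes from Section~\ref{sec:oriented}. Let $m_x(X)$ be
the image of $m_{xy}(X)$ under $y_i\mapsto x_i$.

\begin{theorem}\label{thm:M}
{\rm (cf.\ \cite[Theorem 3.3]{NPS})} \
Let $\M$ be an affine oriented matroid, and let
$M=\langle m_x(X):X\in\LL^+\rangle$. Then $B_\M$, labeled by $m_x$, is an
$M$-complex, so $C_\bullet(B_\M,M)$ is a minimal free resolution of $M$. If
$\M$ extends an orientation of $\matroid$ by an element $g$ in general
position, then $M$ is the matroid ideal of $\matroid$.
\end{theorem}

\begin{proof}
The set $\{Y\in\LL^+: m_x(Y)\text{ divides }m\}$ is again a polyhedron. If
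$Y<X$ in $B_\M$, then $Y$ has more zero entries than $X$, so
$m_x(Y)\neq m_x(X)$. The proof of Theorem~\ref{thm:O} therefore gives the
first assertion.

The flats of the matroid underlying $\M$ are the zero sets of covectors. By
symmetry, those that avoid $g$ are the zero sets of the elements of $\LL^+$.
General position means that $g$ lies in the closure of a subset of
$\{1,\dots,n\}$ exactly when that subset spans $\matroid$. In that case the
flats avoiding $g$ are the proper flats of $\matroid$.
\end{proof}

For arbitrary matroids, the resolution of \cite{NPS} is built from a finite
graded poset $P$ with least element $\hat0$ and greatest element $\hat1$. The
atoms of $P$ are labeled by monomials, which generate an ideal
$I_P\subseteq\kk[\x]$. Let $m_F$ be the least common multiple of the labels of
the atoms below $F$, with $m_{\hat0}=1$. The labeled poset is {\it complete}
if the $m_F$ are distinct and, for each monomial $m$, the order ideal
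$\{G: m_G\text{ divides }m\}$ has only one maximal element.

We use augmented simplicial chains over $\kk$. Simplices of an order complex
are written in decreasing order, and $G*z$ is the chain obtained by putting
$G$ in front of each simplex of $z$. For $G\neq\hat0$ let $Z(G)$ be the space
of $(\rk G-2)$-cycles of the open interval $(\hat0,G)$, and let
$Z(\hat0)=\kk$. If $\rk G\ge2$, then each $z\in Z(G)$ has a unique expression
$\sum G'*z_{G'}$, summed over the elements $G'$ covered by $G$, and we put
$\phi(z)=(z_{G'})$. If $G$ is an atom, then $\phi:Z(G)\to Z(\hat0)$ is the
identity of $\kk$. Consider
$$
\CC(P)\;=\;\bigoplus_{G\in P}Z(G)\otimes_\kk\langle m_G\rangle ,
$$
with $G$ in homological degree $\rk G$, and with differential given by $\phi$
and the inclusions of ideals. That this is a well-defined complex will come
out of the proof below. Finally, let $\Delta_F^j$ be the order complex of
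$\{G:\hat0<G\le F,\ \rk G\le j\}$.

\begin{theorem}\label{thm:P}
{\rm \cite[Theorem 3.9]{NPS}} \
Let $P$ be complete, and suppose that
\begin{equation}\label{eq:H}
\widetilde H_{j-2}(\Delta_F^j;\kk)=0
\qquad\text{for all } F\in P \text{ and } 2\le j<\rk F.
\end{equation}
Then $\CC(P)$ is a minimal $\N^n$-graded free resolution of $\kk[\x]/I_P$, so
its terms of positive homological degree resolve $I_P$ minimally.
\end{theorem}

We realize $\phi$ as an ordinary simplicial boundary map. This shortens the
computation in \cite[Proposition 3.6]{NPS}, while keeping its mechanism. The
same use of a filtration by rank underlies Baclawski's Whitney homology
\cite{Ba} and the conic chain complex of Clark and Tchernev \cite{CT}.

\begin{proof}
Fix $F\neq\hat0$. The vanishing in (\ref{eq:H}) holds for all $j\ge1$, because
$\Delta_F^1$ is nonempty and $\Delta_F^j$ is a cone for $j\ge\rk F$. Let
$D_0=\kk$ be the space of $(-1)$-chains, and for $j\ge1$ let
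$$
D_j\;=\;\{\,c\in C_{j-1}(\Delta_F^j)\,:\,\partial c\in C_{j-2}(\Delta_F^{j-1})\,\}.
$$
These spaces form a complex under $\partial$. It is exact: a cycle in
$D_{j-1}$ is the boundary of some $c\in C_{j-1}(\Delta_F^j)$ by the vanishing
just noted, and then $c\in D_j$ by definition.

A chain $c\in C_{j-1}(\Delta_F^j)$ is uniquely a sum $\sum G*z_G$ over the
elements $G\le F$ of rank $j$, where $z_G$ is a $(j-2)$-chain of $(\hat0,G)$.
We have
$$
\partial c\;=\;\sum z_G\;-\;\sum G*\partial z_G .
$$
Thus $c\in D_j$ if and only if every $z_G$ is a cycle, and then
$\partial c=\sum z_G$. This identifies $(D_\bullet,\partial)$ with
$(\bigoplus_{G\le F}Z(G),\phi)$. The case $F=\hat1$ shows that $\CC(P)$ is a
complex.

Now let $m$ be a monomial. By completeness, $\{G:m_G\text{ divides }m\}$ is an
interval $[\hat0,F]$. If $m\in I_P$, then $F\neq\hat0$, and the part of
$\CC(P)$ in the degree of $m$ is the exact complex $D_\bullet$. Otherwise that
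part is $\kk$ in homological degree $0$. So $\CC(P)$ resolves $\kk[\x]/I_P$.
It is minimal because the $m_G$ are distinct.
\end{proof}

Let $P$ now be the poset of flats of $\matroid$ under reverse inclusion, so
that rank in $P$ is corank in $\matroid$. Label each hyperplane $H$ by
$\prod_{i\notin H}x_i$. Every flat is an intersection of hyperplanes, whence
$m_F=\prod_{i\notin F}x_i$ and $I_P$ is the matroid ideal. This labeled poset
is complete, since $m_F$ divides $m$ exactly when $F$ contains the closure of
$\{i: x_i \text{ does not divide } m\}$.

\begin{theorem}\label{thm:all}
{\rm \cite[Theorem 3.11]{NPS}} \
For every matroid $\matroid$, the complex $\CC(P)$ gives a minimal
$\N^n$-graded free resolution of the matroid ideal.
\end{theorem}

In \cite{NPS}, condition (\ref{eq:H}) is deduced from the Cohen-Macaulayness
of geometric lattices and the rank selection theorem \cite{St}. Powell
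\cite{Po} has recently resolved matroid ideals using the Koszul property of
the incidence algebra of the lattice of flats. We check (\ref{eq:H}) directly,
by applying the covering behind Folkman's theorem \cite{Fo} to the truncated
lattice.

\begin{proof}
Fix $j\ge2$. We show that $\Delta_F^j$ is $(j-2)$-connected for every proper
flat $F$, by induction on the corank of $F$. If the corank is at most $j$,
then $\Delta_F^j$ is a cone. Otherwise, in each simplex of $\Delta_F^j$ the
flat that is smallest under inclusion contains an element $e\notin F$. So
$\Delta_F^j$ is the union of the subcomplexes
$K_e=\Delta^j_{\cl(F\cup\{e\})}$ for $e\notin F$. The intersection
$K_\sigma=\Delta^j_{\cl(F\cup\sigma)}$ is empty if $F\cup\sigma$ spans
$\matroid$, and it is $(j-2)$-connected by induction if not. Since $F$ has
corank greater than $j$, no set $F\cup\sigma$ with $|\sigma|\le j$ spans.
Hence the nerve has the same $(j-1)$-skeleton as the simplex on
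$\{1,\dots,n\}\setminus F$, and so it is $(j-2)$-connected.
Proposition~\ref{prop:nerve}(b) completes the induction. Thus (\ref{eq:H})
holds, and Theorem~\ref{thm:P} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} L.~Anderson, {\it Homotopy sphere representations for matroids},
Ann. Comb. {\bf 16} (2012), 189--202; arXiv:0903.2773.

\bibitem{Ba} K.~Baclawski, {\it Whitney numbers of geometric lattices},
Adv. Math. {\bf 16} (1975), 125--138.

\bibitem{BCK} H.-J.~Bandelt, V.~Chepoi and K.~Knauer, {\it COMs: complexes of
oriented matroids}, J. Combin. Theory Ser. A {\bf 156} (2018), 195--237;
arXiv:1507.06111.

\bibitem{BS} D.~Bayer and B.~Sturmfels, {\it Cellular resolutions of monomial
modules}, J. Reine Angew. Math. {\bf 502} (1998), 123--140.

\bibitem{Bj1} A.~Bj\"orner, {\it Topological methods}, in: Handbook of
Combinatorics, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{Bj2} A.~Bj\"orner, {\it Nerves, fibers and homotopy groups},
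J. Combin. Theory Ser. A {\bf 102} (2003), 88--93.

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and
G.~M.~Ziegler, {\it Oriented Matroids}, second edition, Cambridge University
Press, 1999.

\bibitem{CT} T.~B.~P.~Clark and A.~B.~Tchernev, {\it Minimal free resolutions
of monomial ideals and of toric rings are supported on posets}, Trans. Amer.
Math. Soc. {\bf 371} (2019), 3995--4027; arXiv:1510.01962.

\bibitem{Fo} J.~Folkman, {\it The homology groups of a lattice},
J. Math. Mech. {\bf 15} (1966), 631--636.

\bibitem{NPS} I.~Novik, A.~Postnikov and B.~Sturmfels, {\it Syzygies of
oriented matroids}, Duke Math. J. {\bf 111} (2002), 287--317;
arXiv:math/0009241. Statement numbers refer to the arXiv version.

\bibitem{Po} G.~Powell, {\it Stanley-Reisner resolutions, with applications to
the algebraic complexes of Bourguiba, Lannes, Schwartz, and Zarati},
arXiv:2612.03369.

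\bibitem{Qu} D.~Quillen, {\it Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. {\bf 28} (1978), 101--128.

\bibitem{St} R.~P.~Stanley, {\it Balanced Cohen-Macaulay complexes},
Trans. Amer. Math. Soc. {\bf 249} (1979), 139--157.

\end{thebibliography}

\end{document}
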